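# A Short Proof of the Small Model Property for Åqvist's Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozplokhas proved that every non-theorem of Åqvist's deontic logics **E**, **F**, **F+(CM)** and **G** has a countermodel of quadratic size, so that all four logics are co-NP-complete. His proof develops a calculus of building blocks and assembles a different model for each logic. We give a shorter, self-contained proof. One construction, based on one induction, serves for **E**, **F** and **F+(CM)**, and for **G** a submodel suffices. The finite-model characterizations, the complexity bound and the propositional encodings all follow. We also show that the quadratic bound is optimal for the first three logics.

## 1 Introduction

In the preference-based approach to deontic logic, due to Hansson [6], the conditional obligation $\bigcirc(\gamma\mid\alpha)$ says that the best $\alpha$-worlds satisfy $\gamma$. Åqvist's logics **E**, **F** and **G** [1], together with the later **F+(CM)** [9], differ in what they require of the preference relation. The requirements range from none at all to a smooth total preorder; see [11] for a survey.

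The two stronger logics are also familiar in conditional reasoning. Friedman and Halpern [5] gave small models for them, and Lehmann and Magidor [8] had treated the Horn fragment. These arguments rely on transitivity, which **E** and **F** lack. Proof theory offers another route: polynomial countermodels for **E** are extracted from a hypersequent calculus in [2], and calculi for the stronger systems are developed in [3, 4].

Rozplokhas [13] obtained quadratic countermodels for all four logics and thereby settled the complexity of **F**. He introduces blocks, composite constructions and four compatibility properties of blocks. He then designs and verifies four models, made of orbits, clouds, rays and stratified cliques.

We prove the same theorem without this apparatus, using two observations.

1. Preservation of a countermodel comes down to a pair of inclusions that behave well under disjoint unions. So the worlds that falsify subformulas can be treated one at a time.
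2. Above such a world $v$ we may put *any* world that lies outside a certain definable set $B$, whether or not it was originally better than $v$. Because $B$ is definable, the induction that selects maximal worlds can also select the worlds to be put above $v$.

The result is a single construction for **E**, **F** and **F+(CM)**, whose only parameter is the set from which worlds are drawn. For **G** we use the submodel argument of [5]. Remark 3.5 says which ingredients come from earlier work. Both applications in [13] are recovered.

**Semantical characterizations.** Each logic is determined by finite models with an elementary condition on the preference relation.

**Complexity and automated deduction.** Theoremhood is co-NP-complete and has a direct propositional encoding.

## 2 Preliminaries

Formulas are built from propositional variables with $\neg$, $\wedge$, $\Box$ and $\bigcirc(\cdot\mid\cdot)$. The number of symbols in $\varphi$ is $|\varphi|$. A formula is *modal* if it has the form $\Box\beta$ or $\bigcirc(\gamma\mid\alpha)$. The *conditions* of $\varphi$ are the formulas $\alpha$ such that some $\bigcirc(\gamma\mid\alpha)$ is a subformula of $\varphi$.

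**Definition 2.1 (Models).** A *preference model* $M=\langle W,\succeq,\mathbb V\rangle$ consists of a non-empty set of worlds, a binary relation on it and a valuation. We write $u\succ w$, and say that $u$ is *above* $w$, if $u\succeq w$ and $w\not\succeq u$. Put
$$\mathrm{Bet}(w)=\{u\mid u\succ w\},\qquad \max(S)=\{w\in S\mid S\cap\mathrm{Bet}(w)=\emptyset\}.$$
The *truth set* $\|\psi\|^M$ is defined as usual for variables and Boolean connectives. A modal formula holds at all worlds or at none:

- $\Box\beta$ holds iff $\|\beta\|^M=W$;
- $\bigcirc(\gamma\mid\alpha)$ holds iff $\max(\|\alpha\|^M)\subseteq\|\gamma\|^M$.

Truth sets are closed under differences and finite unions, including the empty union.

**Definition 2.2 (Limit conditions).** $M$ is *limited* if $\max(S)\neq\emptyset$ for every non-empty truth set $S$. It is *smooth* if, for every truth set $S$ and every $w\in S$, some $z\in\max(S)$ satisfies $z=w$ or $z\succ w$.

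The relation $\succeq$ is *total* if $u\succeq w$ or $w\succeq u$ for all $u,w$. It is *acyclic* if there is no cycle $w_1\succeq\dots\succeq w_k\succeq w_1$ with $k\ge1$.

As in [13], the *$\mathcal L$-models* are given by the middle column of Table 1. An *$\mathcal L$-countermodel* for $\varphi$ is an $\mathcal L$-model in which $\varphi$ fails at some world, and $\varphi$ is a *theorem* of $\mathcal L$ if it has no $\mathcal L$-countermodel.

| Logic $\mathcal L$ | $\mathcal L$-models | Frame condition on $\succeq$ |
|---|---|---|
| **E** | all | none |
| **F** | limited | acyclic |
| **F+(CM)** | smooth, transitive | transitive |
| **G** | smooth, transitive, total | transitive, total |

*Table 1. The four logics and the frame conditions that our small models will satisfy.*

**Lemma 2.3.**

(a) If $\succeq$ is transitive, then $x\succeq y\succ z$ implies $x\succ z$. In particular, $\succ$ is transitive.

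(b) A finite model satisfying the frame condition for $\mathcal L$ is an $\mathcal L$-model.

*Proof.* (a) We have $x\succeq z$, and $z\succeq x$ would give $z\succeq y$.

(b) There is nothing to prove for **E**. In the other cases $\succ$ has no cycles. Starting from $w\in S$ and moving upwards inside $S$, we therefore stop at some $z\in\max(S)$. In the transitive cases, $z=w$ or $z\succ w$ by (a). ∎

## 3 Small Model Constructions

We now show that any $\mathcal L$-countermodel for $\varphi$ can be turned into one that has $O(|\varphi|^2)$ worlds and satisfies the frame condition for $\mathcal L$. This is the content of Theorems 3.4 and 3.6.

Fix a countermodel $M=\langle W,\succeq,\mathbb V\rangle$ for $\varphi$. Unless stated otherwise, $\mathrm{Bet}$, $\max$ and truth sets refer to $M$. Let $\mathcal A$ be the family of truth sets of the conditions of $\varphi$. Form a set $K$ of *witnesses* by choosing

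- a world outside $\|\varphi\|$;
- a world outside $\|\beta\|$, for each false subformula $\Box\beta$;
- a world in $\max(\|\alpha\|)\setminus\|\gamma\|$, for each false subformula $\bigcirc(\gamma\mid\alpha)$.

Put $n=|\mathcal A|$ and $m=|K|$. Both are at most $|\varphi|$.

A *rearrangement* $N$ of $M$ is a set $W'$ with a binary relation and a map $\pi\colon W'\to W$. We call $w'$ a *copy* of $\pi(w')$ and give it the same propositional variables. If $W'$ is non-empty, $N$ is a preference model. For $S\subseteq W$ put
$$\mathrm{best}_N(S)=\pi\bigl(\max\nolimits_N(\pi^{-1}S)\bigr),$$
where $\max_N$ is computed in $N$.

**Lemma 3.1.** Suppose that $N$ contains a copy of every witness and that
$$K\cap\max(A)\ \subseteq\ \mathrm{best}_N(A)\ \subseteq\ \max(A)\qquad\text{for all }A\in\mathcal A.\tag{$*$}$$
Then $N$ is a countermodel for $\varphi$.

*Proof.* We show by induction that $\|\psi\|^N=\pi^{-1}\|\psi\|$ for every subformula $\psi$ of $\varphi$. Variables and Boolean connectives are immediate.

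If $\Box\beta$ holds in $M$, it holds in $N$ by the induction hypothesis. If it fails in $M$, a copy of its witness makes it fail in $N$.

By the induction hypothesis, $\bigcirc(\gamma\mid\alpha)$ holds in $N$ iff $\mathrm{best}_N(\|\alpha\|)\subseteq\|\gamma\|$. If the obligation holds in $M$, this follows from the right inclusion in $(*)$. If it fails in $M$, its witness lies in $\mathrm{best}_N(\|\alpha\|)\setminus\|\gamma\|$ by the left inclusion.

Finally, $\varphi$ fails in $N$ at a copy of the witness outside $\|\varphi\|$. ∎

### 3.1 Small Model Construction for Logics E, F and F+(CM)

All relations built in this subsection are asymmetric, so they coincide with their strict parts. A *chain* is a finite strict linear order.

Call a set $X\subseteq W$ *limited* if $\max(S)$ meets $X$ whenever a truth set $S$ meets $X$. Thus $M$ is limited exactly when $W$ is.

**Lemma 3.2.** Let $X\subseteq W$ and let $\mathcal S$ be a finite family of truth sets. There is a rearrangement $T$, consisting of at most $3|\mathcal S|$ copies of worlds of $X$, such that for every $S\in\mathcal S$:

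(a) if $S$ meets $X$, then $T$ contains a copy of a world of $S$;

(b) $\mathrm{best}_T(S)\subseteq\max(S)$.

If $X$ is limited, $T$ is a chain with at most $|\mathcal S|$ worlds.

*Proof.* We use induction on $|\mathcal S|$. Let $D=\bigcup\mathcal S$. If $D$ misses $X$, let $T$ be empty. Otherwise choose $z\in D\cap X$, taking it from $\max(D)$ if possible. The *top* of $T$ is

- a single copy of $z$, if $z\in\max(D)$;
- three copies of $z$ in a cycle, otherwise.

Let $T_0$ be given by the induction hypothesis for the smaller family $\{S\in\mathcal S\mid z\notin S\}$. To obtain $T$, put every world of the top above every world of $T_0$.

If $z\notin S$, then $\pi^{-1}S$ lies within $T_0$, so (a) and (b) are inherited. If $z\in S$, then (a) is clear. In this case neither a world of $T_0$ nor a world of the cycle is maximal in $\pi^{-1}S$. The only candidate is the single copy of $z$, and then $z\in S\cap\max(D)\subseteq\max(S)$. This proves (b).

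If $X$ is limited, every step adds a single copy, because $D$ is a truth set. ∎

Next we attach one witness below $T$.

**Lemma 3.3.** Let $v\in W$ and $\mathrm{Bet}(v)\subseteq X\subseteq W$. There is a rearrangement $N_v$ with at most $6n+1$ worlds, one of them a copy of $v$, such that
$$\{v\}\cap\max(A)\ \subseteq\ \mathrm{best}_{N_v}(A)\ \subseteq\ \max(A)\qquad\text{for all }A\in\mathcal A.$$
If $X$ is limited, $N_v$ is acyclic and has at most $2n+1$ worlds. If in addition $X=\mathrm{Bet}(v)$, then $N_v$ is a chain.

*Proof.* Let $B$ be the union of those members of $\mathcal A$ that miss $\mathrm{Bet}(v)$. Then $B$ is a truth set and $\mathrm{Bet}(v)\subseteq X\setminus B$. Take $T$ from Lemma 3.2 for the family
$$\mathcal S=\mathcal A\cup\{A\setminus B\mid A\in\mathcal A\}.$$
To obtain $N_v$, add a new copy $v'$ of $v$ and put above it exactly those $t\in T$ with $\pi(t)\notin B$. The world $v'$ is above nothing.

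*Left inclusion.* If $v\in\max(A)$, then $A\subseteq B$. So no world of $\pi^{-1}A$ is above $v'$.

*Right inclusion.* The worlds of $T$ are covered by Lemma 3.2(b), so only $v'$ needs checking. Suppose $v\in A\setminus\max(A)$. Then $A$ meets $\mathrm{Bet}(v)$, and hence $A\setminus B$ meets $X$. By Lemma 3.2(a), $T$ contains a copy of a world of $A\setminus B$. This copy is above $v'$, so $v'$ is not maximal in $\pi^{-1}A$.

If $X$ is limited, $T$ is a chain with at most $2n$ worlds, and adding $v'$ creates no cycle. If also $X=\mathrm{Bet}(v)$, then $X$ misses $B$, so all of $T$ is above $v'$. ∎

**Theorem 3.4.** Let $\mathcal L$ be **E**, **F** or **F+(CM)**, and let $M$ be an $\mathcal L$-countermodel for $\varphi$. Then some rearrangement of $M$ is an $\mathcal L$-countermodel for $\varphi$ that satisfies the frame condition for $\mathcal L$ and has $O(|\varphi|^2)$ worlds. The number of worlds is at most $m(6n+1)$ for **E** and at most $m(2n+1)$ for the other two logics.

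*Proof.* For each $v\in K$ take $N_v$ from Lemma 3.3, with $X=W$ for **E** and **F**, and $X=\mathrm{Bet}(v)$ for **F+(CM)**. Let $N$ be their disjoint union. Since $\mathrm{best}_N(A)=\bigcup_{v\in K}\mathrm{best}_{N_v}(A)$, the inclusions $(*)$ hold. By Lemma 3.1, $N$ is a countermodel.

For **F**, the set $W$ is limited, so $N$ is acyclic.

For **F+(CM)**, the set $\mathrm{Bet}(v)$ is limited. Indeed, if $u\succ v$ lies in a truth set $S$, smoothness gives $z\in\max(S)$ equal to or above $u$, and then $z\succ v$ by Lemma 2.3(a). So $N$ is a disjoint union of chains, and hence transitive.

In each case $N$ is an $\mathcal L$-model by Lemma 2.3(b), and the size bounds come from Lemma 3.3. ∎

**Remark 3.5.** Witnesses and rearrangements are taken from [13], and Lemma 3.1 is a variant of the preservation theorem there. The repeated choice of a maximal world from a shrinking union, the three-element cycle and the use of $\mathrm{Bet}(v)$ for **F+(CM)** also occur in [13], within different constructions. The repeated choice is a close relative of the rankings of Pearl [12] and of Lehmann and Magidor [8]. Unions of chains appear in [5]. Labelling a world with an antecedent, and letting only worlds that falsify the antecedent lie above it, goes back to the canonical models of [7]; see also [10].

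The simplifying step is to put the differences $A\setminus B$ into $\mathcal S$. In [13], the worlds above a witness $v$ must be copies of worlds of $\mathrm{Bet}(v)$. The sets $A\cap\mathrm{Bet}(v)$ need not be truth sets, so limitedness says nothing about them. Their representatives therefore form an extra layer, which a further block must cover, and each logic needs its own arrangement. The sets $A\setminus B$ are truth sets, so Lemma 3.2 handles them together with the conditions.

### 3.2 Small Model Construction for Logic G

A disjoint union would destroy totality, but totality makes copying unnecessary. The following argument is due to Friedman and Halpern [5], and its applicability to **G** is noted in [13].

**Theorem 3.6.** If $M$ is a **G**-countermodel for $\varphi$, then so is some submodel of $M$ with at most $m+n$ worlds.

*Proof.* For each non-empty $A\in\mathcal A$ choose $z_A\in\max(A)$, using smoothness. Let $N$ be the restriction of $M$ to $K$ and the worlds $z_A$, with $\pi$ the inclusion map. It is finite, transitive and total, hence a **G**-model by Lemma 2.3(b).

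The left inclusion in $(*)$ is clear. For the right one, let $w\in A\setminus\max(A)$ be a world of $N$, and take $u\in A$ with $u\succ w$. Totality and the maximality of $z_A$ give $z_A\succeq u$. By Lemma 2.3(a), $z_A\succ w$, so $w\notin\mathrm{best}_N(A)$. Lemma 3.1 now applies. ∎

This completes the proof of the small model property. Appendix A shows that the quadratic order in Theorem 3.4 cannot be lowered.

## 4 Applications

### 4.1 Alternative semantical characterizations

**Theorem 4.1.** For each of the four logics $\mathcal L$, a formula is a theorem of $\mathcal L$ iff it is true throughout every finite model that satisfies the frame condition for $\mathcal L$ in Table 1.

*Proof.* All such models are $\mathcal L$-models by Lemma 2.3(b). Conversely, every non-theorem fails in one of them by Theorems 3.4 and 3.6. ∎

The proof of Theorem 3.4 also gives the refinements noted in [13]. For **E**, **F** and **F+(CM)** the relation may be taken asymmetric, and **F+(CM)** is determined by finite disjoint unions of chains.

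### 4.2 Complexity and automated deduction

**Theorem 4.2.** Theoremhood is co-NP-complete in each of **E**, **F**, **F+(CM)** and **G**.

*Proof.* To certify a non-theorem $\varphi$, guess a relation on at most $|\varphi|(6|\varphi|+1)$ worlds and a valuation of the variables of $\varphi$. Then check the frame condition and compute the truth sets of the subformulas, which takes polynomial time. The test is sound by Lemma 2.3(b) and complete by Theorems 3.4 and 3.6.

For hardness, observe that a formula without modalities is a theorem iff it is a classical tautology. ∎

Appendix B expresses this test as a propositional satisfiability problem.

## Concluding remark

The construction for **E**, **F** and **F+(CM)** never asks which logic is intended. The frame conditions follow from the choice of $X$: cycles disappear when $X$ is limited, and a chain results when, in addition, $X$ consists of the worlds above the witness.

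## References

[1] L. Åqvist. Deontic logic. In *Handbook of Philosophical Logic*, vol. II, 605–714. Reidel, 1984.

[2] A. Ciabattoni, N. Olivetti and X. Parent. Dyadic obligations: proofs and countermodels via hypersequents. *PRIMA 2022*. arXiv:2406.09088.

[3] A. Ciabattoni, D. Rozplokhas and M. Tesi. GL-based calculi for PCL and its deontic cousin. *JELIA 2025*, Part I, 171–186.

[4] A. Ciabattoni and M. Tesi. Sequents vs hypersequents for Åqvist systems. *IJCAR 2024*.

[5] N. Friedman and J. Y. Halpern. On the complexity of conditional logics. *KR 1994*, 202–213.

[6] B. Hansson. An analysis of some deontic logics. *Noûs* 3 (1969), 373–398.

[7] S. Kraus, D. Lehmann and M. Magidor. Nonmonotonic reasoning, preferential models and cumulative logics. *Artificial Intelligence* 44 (1990), 167–207.

[8] D. Lehmann and M. Magidor. What does a conditional knowledge base entail? *Artificial Intelligence* 55 (1992), 1–60.

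[9] X. Parent. Maximality vs. optimality in dyadic deontic logic. *Journal of Philosophical Logic* 43 (2014), 1101–1128.

[10] X. Parent. Completeness of Åqvist's systems E and F. *Review of Symbolic Logic* 8 (2015), 164–177.

[11] X. Parent. Preference semantics for Hansson-type dyadic deontic logic: a survey of results. In *Handbook of Deontic Logic and Normative Systems*, vol. 2. College Publications, 2021.

[12] J. Pearl. System Z: a natural ordering of defaults with tractable applications to nonmonotonic reasoning. *TARK 1990*, 121–135.

[13] D. Rozplokhas. LEGO-like small model constructions for Åqvist's logics. *Advances in Modal Logic* 15, 2024. arXiv:2404.18205.

## Appendix A. Optimality of the quadratic bound

This appendix is not needed for the results above.

**Proposition A.1.** For every $k\ge1$ there is a formula of size $O(k)$ that is not a theorem of **E**, **F** or **F+(CM)**, and all of whose countermodels have at least $k^2$ worlds.

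*Proof.* Take variables $t,p_0,\dots,p_k,q_0,\dots,q_k$. For $1\le i\le k$ put $P_i=p_{i-1}\wedge\neg p_i$ and $Q_i=q_{i-1}\wedge\neg q_i$. The formula is $\neg\theta$, where
$$\theta=\bigwedge_{i=1}^k\Bigl(\Box\bigl((p_i\to p_{i-1})\wedge(q_i\to q_{i-1})\bigr)\ \wedge\ \bigcirc(\neg t\mid t\vee P_i)\ \wedge\ \neg\bigcirc(\neg t\mid t\vee\neg Q_i)\Bigr).$$

Suppose $\theta$ holds in a model. By the boxes, each world satisfies at most one $P_j$ and at most one $Q_i$. For each $i$, the negated obligation gives a $t$-world $v_i$ that is maximal in $\|t\vee\neg Q_i\|$. For each $j$, this world is not maximal in $\|t\vee P_j\|$, so some $u_{ij}\succ v_i$ satisfies $t\vee P_j$. By the choice of $v_i$, the world $u_{ij}$ satisfies $\neg t\wedge Q_i$, and hence also $P_j$. The $k^2$ worlds $u_{ij}$ are therefore distinct.

To satisfy $\theta$, take worlds $v_i$ and $u_{ij}$ for $1\le i,j\le k$, and let the relation consist of the pairs $u_{ij}\succeq v_i$. Make only $t$ true at $v_i$, and only $p_0,\dots,p_{j-1},q_0,\dots,q_{i-1}$ true at $u_{ij}$. The boxes hold. Every $t$-world has a $P_j$-world above it, and all worlds above $v_i$ satisfy $\neg t\wedge Q_i$. So $\theta$ holds. The model is finite, acyclic and transitive, so by Lemma 2.3(b) it is a model of all three logics. ∎

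## Appendix B. Propositional encoding

Following [13], we describe a model on worlds $w_1,\dots,w_k$ by variables $r_{ij}$, meaning $w_i\succeq w_j$, and $s_i^\psi$, meaning that the subformula $\psi$ holds at $w_i$. Let $\Phi_k$ be the conjunction of $\bigvee_i\neg s_i^\varphi$, the truth conditions
$$s_i^{\neg\psi}\leftrightarrow\neg s_i^\psi,\qquad s_i^{\psi\wedge\chi}\leftrightarrow(s_i^\psi\wedge s_i^\chi),\qquad s_i^{\Box\beta}\leftrightarrow\bigwedge_j s_j^\beta,$$
$$s_i^{\bigcirc(\gamma\mid\alpha)}\leftrightarrow\bigwedge_j\Bigl((s_j^\alpha\wedge\neg s_j^\gamma)\to\bigvee_l(s_l^\alpha\wedge r_{lj}\wedge\neg r_{jl})\Bigr),$$
and the clauses for the frame condition of $\mathcal L$:

- transitivity: $(r_{ij}\wedge r_{jl})\to r_{il}$;
- totality: $r_{ij}\vee r_{ji}$;
- acyclicity: $\neg r_{ij}$ for $i\ge j$.

The last clauses lose no generality, since the worlds of a finite acyclic relation can be numbered so that $w_i\succeq w_j$ implies $i<j$.

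By induction on subformulas, $\Phi_k$ is satisfiable iff $\varphi$ has a $k$-world countermodel satisfying the frame condition. By Lemma 2.3(b) and Theorems 3.4 and 3.6, $\varphi$ is a theorem of $\mathcal L$ iff the polynomial-size disjunction of the $\Phi_k$ over $1\le k\le|\varphi|(6|\varphi|+1)$ is unsatisfiable.
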